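\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{cond}{Condition}
\newtheorem*{claim}{Claim}

\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}

\title{Sharp moment conditions for consistency of predictive recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Predictive recursion (PR) fits a nonparametric mixture model in one pass through the data. Dixit and Martin gave a Kullback--Leibler consistency theorem for PR that assumes a compact mixing support, weights $a/(n+1)$ with $a<2/9$, and a bounded second moment of a likelihood ratio. We remove compactness, allow weights of order $n^{-\gamma}$ for every $\gamma\in[1/2,1]$, and lower the order of the moment to $1/\gamma$, with an $L\log L$ condition when $\gamma=1$. These moment conditions are optimal. We also show that PR is not universally consistent: it can fail even for a correctly specified, compact, continuous model whose true mixing distribution is dominated by the initial guess. In contrast, the weighted average of the PR iterates needs no integrability condition. As an application, PR consistently estimates monotone densities on the whole half-line, with no truncation.
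\end{abstract}

\section{Introduction}

Let $k(x\mid u)$ be a known family of densities indexed by $u\in\UU$. Each distribution $P$ on $\UU$ determines a mixture density
\begin{equation}\label{eq:mix}
m_P(x)=\int_\UU k(x\mid u)\,P(du).
\end{equation}
We observe iid data $X_1,X_2,\ldots$ from a density $m^\star$, not necessarily of this form, and wish to find the mixture that fits best. The \emph{predictive recursion} (PR) algorithm of Newton, Quintana and Zhang (1998) and Newton (2002) does this by updating an initial guess once per observation.

Consistency of PR was established for finite $\UU$ by Ghosh and Tokdar (2006) and Martin and Ghosh (2008), for general correctly specified models by Tokdar, Martin and Ghosh (2009), and for misspecified models by Martin and Tokdar (2009). The last two papers require a uniform second moment bound on the ratio of any two kernels. This excludes uniform kernels, and it excludes normal location mixtures unless the locations are bounded. Recent applications of that theory, such as Favaro and Fortini (2026), accordingly work on a compact support. Dixit and Martin (2021) weakened the moment bound, but kept compactness and restricted the algorithm to small harmonic weights.

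Ideally PR would be consistent whenever the weights satisfy the usual stochastic approximation conditions and the initial guess covers the truth. We show that this is false, and we determine how much integrability is needed to repair it.

Section~\ref{S:pr} reviews the algorithm and the existing theory. Section~\ref{S:results} gives a consistency theorem free of topological assumptions (Theorem~\ref{thm:main} and Corollary~\ref{cor:moment}), shows that its moment conditions are optimal (Theorem~\ref{thm:sharp}), disproves universal consistency (Theorem~\ref{thm:fail}), and shows that averaging restores it (Theorem~\ref{thm:avg}). Section~\ref{S:mono} treats monotone densities, and Section~\ref{S:conc} lists what remains open. The proofs are in the Appendix.

\section{Background on PR}\label{S:pr}

Throughout, $\UU$ is an arbitrary measurable space, $dx$ is a $\sigma$-finite measure on the sample space $\XX$, and $k$ is jointly measurable. Write $\mu(dx)=m^\star(x)\,dx$. Given an initial guess $P_0$ and weights $w_n\in(0,1)$, PR computes
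\begin{equation}\label{eq:pr}
P_n(du)=(1-w_n)\,P_{n-1}(du)+w_n\,\frac{k(X_n\mid u)\,P_{n-1}(du)}{m_{n-1}(X_n)},\qquad m_n=m_{P_n}.
\end{equation}
We always assume that $m_0>0$ $\mu$-almost everywhere, since otherwise \eqref{eq:pr} is undefined. Put
\[
K(m^\star,m)=\int\log(m^\star/m)\,d\mu,\qquad s(x,u)=\frac{k(x\mid u)}{m_0(x)},\qquad S_n=\sum_{j=1}^n w_j .
\]

The iterates stay in $\PP=\{P:P\ll P_0\}$, so the natural target is the best fit from $\PP$. The following lemma defines it without compactness. It is a form of the reverse information projection (Li, 1999; Larsson, Ramdas and Ruf, 2024) and is not new.

\begin{lem}\label{lem:target}
There is a function $m^\dagger$, positive, finite and unique $\mu$-almost everywhere, such that
\begin{itemize}
\item[(i)] $\int (m_P/m^\dagger)\,d\mu\le1$ for all $P\in\PP$;
\item[(ii)] $m^\dagger$ is a limit in $\mu$-probability of mixtures $m_P$ with $P\in\PP$.
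\end{itemize}
If $m^\star$ is itself such a limit, then $m^\dagger=m^\star$. If $K(m^\star,m_0)<\infty$, then $\log(m_0/m^\dagger)\in L_1(\mu)$ and $K(m^\star,m^\dagger)=\inf_{P\in\PP}K(m^\star,m_P)$.
\end{lem}

\begin{proof}See Appendix~\ref{A:target}.\end{proof}

Suppose that $\UU$ is a separable metric space, that $P_0$ has full support, and that weak convergence of mixing distributions implies almost everywhere convergence of their mixtures. Then $\PP$ is weakly dense, so (i) extends to every $P$ by Fatou's lemma. In this familiar setting the infimum may therefore be taken over all mixing distributions.

Martin and Tokdar (2009) proved that $K(m^\star,m_n)$ converges to its infimum when $\sum w_n=\infty$, $\sum w_n^2<\infty$, some compactness and continuity assumptions hold, and
\begin{equation}\label{eq:MT}
\sup_{u_1,u_2}\int\{k(x\mid u_1)/k(x\mid u_2)\}^2\,\mu(dx)<\infty .
\end{equation}
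Theorem~1 of Dixit and Martin (2021) states the same conclusion for compact $\UU$ and $w_n=a/(n+1)$, $a<2/9$, under the weaker bound
\begin{equation}\label{eq:DM}
\sup_u\int s(x,u)^2\,\mu(dx)<\infty .
\end{equation}
Both papers expand $K(m^\star,m_n)$ to second order and need the remainders to be summable. That requirement produces the second moments and the restriction on $a$. Our argument uses no such expansion, and it does not rely on either theorem.

\section{New consistency results}\label{S:results}

\subsection{Conditions}

One step of PR is nearly linear in the likelihood ratio as long as that ratio is small compared with $1/w_n$. We measure the contribution of larger ratios by
\[
r_n(x,P)=\int s(x,u)\min\{1,w_ns(x,u)\}\,P(du).
\]

\begin{cond}\label{c:w}
$w_n\to0$ and $S_n\to\infty$.
\end{cond}

\begin{cond}\label{c:K}
$K(m^\star,m_0)<\infty$.
\end{cond}

\begin{cond}\label{c:sup}
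For some $c>0$, $\ \sup_{P\in\PP}\int\min\{1,r_n(x,P)\}\,\mu(dx)=O(S_n^{-c})$.
\end{cond}

\begin{cond}\label{c:ui}
The functions $S_n\,r_n(\cdot,P_0)$, $n\ge1$, are uniformly integrable under $\mu$.
\end{cond}

Only Condition~\ref{c:sup} involves a supremum, and its exponent $c$ may be arbitrarily small. Condition~\ref{c:K} follows from \eqref{eq:DM} whenever some mixture has finite divergence from $m^\star$, as Dixit and Martin assume. Indeed, $K(m^\star,m_0)\le K(m^\star,m_P)+\log\int(m_P/m_0)\,d\mu$.

\subsection{Main results}

\begin{thm}\label{thm:main}
\emph{(a)} Under Conditions~\ref{c:w}--\ref{c:sup}, $\int|m_n/m^\dagger-1|\,d\mu\to0$ almost surely.

\emph{(b)} Under Conditions~\ref{c:w}--\ref{c:ui}, $K(m^\star,m_n)\to\inf_{P\in\PP}K(m^\star,m_P)$ almost surely.
\end{thm}

\begin{proof}See Appendices~\ref{A:a} and~\ref{A:b}.\end{proof}

Part~(a) implies convergence in the Hellinger contrast used in the earlier papers. When $m^\dagger=m^\star$, it is convergence in total variation. To turn the conditions into moment bounds, define
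\[
\psi_\gamma(z)=z^{1/\gamma-1}\quad(0<\gamma<1),\qquad \psi_1(z)=\log(e+z),
\]
and let $\bar s$ be any measurable function with $\bar s(x)\ge\sup_us(x,u)$.

\begin{cor}\label{cor:moment}
Let $\sum w_n=\infty$ and $w_n=O(n^{-\gamma})$ for some $\gamma\in[1/2,1]$. Suppose that $K(m^\star,m_0)<\infty$ and that, with $\psi=\psi_\gamma$,
\begin{equation}\label{eq:moment}
\sup_u\int s(x,u)\,\psi(s(x,u))\,\mu(dx)<\infty\qquad\text{or}\qquad\int\psi(\bar s)\,d\mu<\infty .
\end{equation}
Then both conclusions of Theorem~\ref{thm:main} hold. For conclusion~(a) alone, one may take any $\gamma\in(0,1]$ and $\psi(z)=z^\eps$ with any $\eps\in(0,1]$.
\end{cor}

\begin{proof}
In every case $\psi$ is increasing and $\psi(z)/z$ is non-increasing, so $\min(1,z/b)\le\psi(z)/\psi(b)$ for $b>0$. Hence
\[
r_n(x,P)\lesssim\frac{\int s\,\psi(s)\,dP}{\psi(n^\gamma)},\qquad
\min\{1,r_n(x,P)\}\le\min\{1,w_n^{1/2}\bar s(x)\}\lesssim\frac{\psi(\bar s(x))}{\psi(n^{\gamma/2})}.
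\]
We have $S_n\le n$ and $S_n\lesssim\psi_\gamma(n^\gamma)\lesssim\psi_\gamma(n^{\gamma/2})^2$, so either half of \eqref{eq:moment} gives Condition~\ref{c:sup}. If $\psi=\psi_\gamma$, then $S_nr_n(\cdot,P_0)\lesssim\int s\,\psi(s)\,dP_0$. The right side is $\mu$-integrable under either half of \eqref{eq:moment}, because $\int s\,dP_0=1$. This gives Condition~\ref{c:ui}.
\end{proof}

A non-increasing square-summable sequence is $O(n^{-1/2})$. So the case $\gamma=1/2$ shows that \eqref{eq:DM} suffices on any $\UU$, for all non-increasing weights with $\sum w_n=\infty$ and $\sum w_n^2<\infty$. It also covers $w_n\asymp n^{-1/2}$, which is not square-summable. For harmonic weights, the constant is unrestricted and $s^2$ is replaced by $s\log(e+s)$.

The proof of Theorem~\ref{thm:main} starts from the bound $\int\log(dP_n/dP_i)\,dQ\le\log M$, valid for $Q\le MP_i$. Tracking $\int\log(dP_n/dP_0)\,dQ$ for a fixed $Q$ is a known device. It is used for PR by Ghosh and Tokdar (2006) and Tokdar et al.\ (2009), and by Orseau, Lattimore and Legg (2017), who obtain regret bounds for \eqref{eq:pr} on finite $\UU$ without bounding likelihood ratios. See Fan, Guan, Shen and Wu (2023) for convergence of the related continuous-time flow. A fixed $Q$ controls time averages. To reach the last iterate we take $Q$ to be an earlier iterate, an idea from stochastic gradient descent (Shamir and Zhang, 2013). This incurs a truncation error. The key point is that, over a time span $T$, the error is essentially at most the loss itself times $O(1/\log T)$, which is just small enough to be absorbed.

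\subsection{Optimality}

For polynomial weights, no function of smaller order can replace $\psi_\gamma$.

\begin{thm}\label{thm:sharp}
Let $w_n\asymp n^{-\gamma}$ with $\gamma\in(0,1]$, and let $\psi:[0,\infty)\to[0,\infty)$ satisfy $\psi(z)=o(\psi_\gamma(z))$ as $z\to\infty$. There is a model with $m^\star=m_{P^\star}$ and $P^\star\le2P_0$ in which both bounds in \eqref{eq:moment} hold, but $\limsup_nK(m^\star,m_n)=\infty$ almost surely.
\end{thm}

\begin{proof}See Appendix~\ref{A:sharp}.\end{proof}

It follows that \eqref{eq:DM} and Condition~\ref{c:K} guarantee Kullback--Leibler consistency for $w_n\asymp n^{-\gamma}$, $\gamma>0$, \emph{if and only if} $1/2\le\gamma\le1$. For $\gamma<1/2$, apply Theorem~\ref{thm:sharp} with $\psi(z)=z$. For $\gamma>1$, $m_n$ stays above a fixed positive multiple of $m_0$.

Kullback--Leibler divergence is sensitive to sets of small probability, so one might still hope that PR is always consistent in total variation. This is false too.

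\begin{thm}\label{thm:fail}
Let $\sum w_n=\infty$ and $\sum w_n^2<\infty$. There is a model with $\XX$ countable, $\UU$ compact metric, $u\mapsto k(x\mid u)$ bounded and continuous, $m^\star=m_{P^\star}$ and $P^\star\le2P_0$, that has the following property. For a point $\partial\in\XX$ and a deterministic sequence $n_i\to\infty$,
\[
m^\star(\partial)=0\qquad\text{but}\qquad m_{n_i}(\partial)\to1\quad\text{almost surely}.
\]
Here densities are with respect to counting measure.
\end{thm}

\begin{proof}See Appendix~\ref{A:fail}.\end{proof}

Thus Condition~\ref{c:sup} cannot be deleted from Theorem~\ref{thm:main}(a). Such failures, however, occupy a vanishing fraction of the time. Let $\bar m_n=S_n^{-1}\sum_{j=1}^nw_jm_{j-1}$. Up to a shift of index, this is the mixture given by the averaged estimator discussed in Section~5 of Tokdar et al.\ (2009).

\begin{thm}\label{thm:avg}
Under Condition~\ref{c:w} alone,
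\[
\frac1{S_n}\sum_{j=1}^nw_j\int\Bigl|\frac{m_{j-1}}{m^\dagger}-1\Bigr|\,d\mu\to0\quad\text{almost surely}.
\]
In particular, $\int|\bar m_n/m^\dagger-1|\,d\mu\to0$ almost surely.
\end{thm}

\begin{proof}See Appendix~\ref{A:avg}.\end{proof}

\section{Application: Monotone density estimation}\label{S:mono}

Every non-increasing density $m^\star$ on $(0,\infty)$ equals $m_{P^\star}$ almost everywhere for the kernel $k(x\mid u)=u^{-1}1\{0<x\le u\}$ and a unique $P^\star$ on $\UU=(0,\infty)$ (Williamson, 1956). Dixit and Martin (2021) restrict $u$ to a compact interval and discard observations beyond its right endpoint, so their limit is in general biased. Neither step is needed.

\begin{thm}\label{thm:mono}
Let $m^\star$ be any non-increasing density, and let $P_0$ have support $(0,\infty)$. Under Condition~\ref{c:w}, $\bar m_n\to m^\star$ in total variation almost surely. If also $w_n=O(n^{-\gamma})$ with $\gamma\in[1/2,1]$ and
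\begin{equation}\label{eq:mono}
\int\psi_\gamma\Bigl(\frac1{x\,m_0(x)}\Bigr)\,m^\star(x)\,dx<\infty,
\end{equation}
then, almost surely, $K(m^\star,m_n)\to0$ and $P_n\to P^\star$ weakly.
\end{thm}

\begin{proof}
Choose $Q_j\in\PP$ converging weakly to $P^\star$. The function $u\mapsto k(x\mid u)$ is bounded, and continuous except at $x$. So $m_{Q_j}(x)\to m_{P^\star}(x)$ unless $x$ is an atom of $P^\star$. Hence $m^\dagger=m^\star$, and Theorem~\ref{thm:avg} gives the first claim.

Both $k(x\mid u)$ and $m^\star(x)$ are at most $1/x$. We may therefore take $\bar s(x)=1/\{xm_0(x)\}$, and $K(m^\star,m_0)\le\int\log\bar s\,d\mu<\infty$. Corollary~\ref{cor:moment} gives $K(m^\star,m_n)\to0$, and so $m_n\to m^\star$ in $L_1$. By monotonicity, $m_n(x)\to m^\star(x)$ at continuity points. Weak convergence follows from the identity $P((0,x))=\int_0^xm_P(y)\,dy-xm_P(x)$.
\end{proof}

For example, let $P_0$ be the law of $e^Z$ with $Z$ standard Cauchy. Then
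\[
xm_0(x)\ge e^{-1}P_0([x,ex])\gtrsim(1+|\log x|)^{-2}.
\]
With harmonic weights, \eqref{eq:mono} therefore holds as soon as $\E\log(1+|\log X_1|)<\infty$. This allows $m^\star$ to be unbounded and to have no finite moment of any positive order.

Other kernels are handled in the same way. For normal location mixtures on the whole real line, a Cauchy $P_0$ gives $\bar s(x)\lesssim1+x^2$. So PR with harmonic weights is Kullback--Leibler consistent at every such mixture with $\E\log(1+|X_1|)<\infty$.

\section{Conclusion}\label{S:conc}

Consistency of the PR mixture estimator requires neither compactness nor small harmonic weights. It does require integrability, and for $w_n\asymp n^{-\gamma}$ with $1/2\le\gamma\le1$, Corollary~\ref{cor:moment} and Theorem~\ref{thm:sharp} identify the exact order of the moment.

Three questions are not settled here. First, we do not know whether Condition~\ref{c:sup} can be dropped when Condition~\ref{c:ui} holds. Second, Corollary~\ref{cor:moment} does not cover square-summable weights so irregular that they fail to be $O(n^{-1/2})$, which Martin and Tokdar (2009) do cover under \eqref{eq:MT}. Third, we give no rates of convergence. These would depend on how well $m^\dagger$ is approximated by mixing distributions with bounded density relative to $P_0$.

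\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:target}}\label{A:target}

We use the following result of Kardaras (2010, Section~1). If a convex set $\mathcal C$ of non-negative random variables is closed and bounded in probability and has a strictly positive element, then it has a strictly positive element $\hat h$ with $\E(h/\hat h)\le1$ for all $h\in\mathcal C$.

Apply this to the closure of $\{m_P:P\in\PP\}$ in $\mu$-probability, which is bounded because $\int(m_P/m^\star)\,d\mu\le1$. We obtain $m^\dagger$ satisfying (i) and (ii). If $z$ is the ratio of two such functions, Fatou's lemma gives $\int(z+1/z)\,d\mu\le2$, so $z=1$. Since $m^\star$ always satisfies (i), it equals $m^\dagger$ if it satisfies (ii).

Now let $K(m^\star,m_0)<\infty$. Fatou's lemma gives $\int(m^\dagger/m^\star)\,d\mu\le1$, so
\[
0\le K(m^\star,m^\dagger)=K(m^\star,m_0)+\int\log(m_0/m^\dagger)\,d\mu .
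\]
Together with (i), this shows that $\log(m_0/m^\dagger)$ is integrable. By (i) and Jensen's inequality, $K(m^\star,m^\dagger)\le K(m^\star,m_P)$ for all $P\in\PP$. Conversely, let $m_{Q_j}\to m^\dagger$ as in (ii), and put $Q_j'=(1-\eps)Q_j+\eps P_0$. Fatou's lemma, with integrable minorant $\log(\eps m_0/m^\dagger)$, gives $\liminf_j\int\log(m_{Q_j'}/m^\dagger)\,d\mu\ge\log(1-\eps)$. Let $\eps\to0$. \qed

\subsection{A comparison inequality}

Let $\A_n=\sigma(X_1,\ldots,X_n)$, let $\|\cdot\|$ be the $L_1(\mu)$ norm, and put
\[
\ell(x,u)=\frac{k(x\mid u)}{m^\dagger(x)},\qquad f_P=\frac{m_P}{m^\dagger},\qquad f_n=f_{P_n}.
\]
Thus $\ell=sf_0$, and $\|f_P\|\le1$ for $P\in\PP$. Also put
\[
a_n=-\log(1-w_n),\qquad v_n=\frac{w_n}{1-w_n},\qquad t_n=\sum_{j\le n}a_j,\qquad n(t)=\max\{n:t_n\le t\}.
\]
Then $w_n\le a_n\le v_n$. Under Condition~\ref{c:w} these are asymptotically equivalent, and $t_n\sim S_n$. For $i\le n$, \eqref{eq:pr} gives
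\begin{equation}\label{eq:prod}
\frac{dP_n}{dP_i}(u)=e^{-(t_n-t_i)}\prod_{j=i+1}^n\Bigl\{1+\frac{v_j\ell(X_j,u)}{f_{j-1}(X_j)}\Bigr\},\qquad f_n\ge e^{-(t_n-t_i)}f_i .
\end{equation}
Define $G_j(x,Q)=\int\log\{1+v_j\ell(x,u)/f_{j-1}(x)\}\,Q(du)$. Since $\log(1+z)\ge z/(1+z)$, for every $\delta>0$ we have
\begin{equation}\label{eq:gain}
G_j(\cdot,Q)\ge a_j\,\frac{\int\ell\,1\{v_j\ell\le\delta\}\,dQ}{f_{j-1}+\delta}.
\end{equation}

\begin{lem}\label{lem:comp}
Fix $i\ge0$, $M\ge1$, $\eps\in(0,1)$ and $B,\xi>0$. Let $Q\le MP_i$ be an $\A_i$-measurable probability measure. For $j>i$, let $h_j$ be an $\A_{j-1}$-measurable random function with $0\le a_jh_j\le\min\{B,G_j(\cdot,Q)\}$. Then, with probability at least $1-e^{-\eps\xi/B}$,
\[
(1-\eps)\sum_{j=i+1}^na_j\int h_j\,d\mu\le t_n-t_i+\log M+\xi\qquad\text{for all }n>i .
\]
\end{lem}

\begin{proof}
Put $Y_j=a_jh_j(X_j)$. By \eqref{eq:prod} and Jensen's inequality,
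\[
\sum_{j=i+1}^nY_j\le t_n-t_i+\int\log\frac{dP_n}{dP_i}\,dQ\le t_n-t_i+\log M .
\]
Since $e^{-y}\le1-(1-\eps)y$ for $0\le y\le\eps$, the process
\[
\exp\Bigl[\frac\eps B\sum_{j=i+1}^n\{(1-\eps)\E(Y_j\mid\A_{j-1})-Y_j\}\Bigr]
\]
is a non-negative supermartingale starting at 1. By Ville's maximal inequality, the probability that it ever exceeds $e^{\eps\xi/B}$ is at most $e^{-\eps\xi/B}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:avg}}\label{A:avg}

Fix $\delta\in(0,1/2)$. By Lemma~\ref{lem:target}(ii), some $Q'\in\PP$ has $\int(1-f_{Q'})_+\,d\mu<\delta^2$. Truncate its density, renormalize, and use monotone convergence. This gives finite $M,b$ and a probability measure $Q\le MP_0$ such that
\[
\hat f=\min\Bigl\{1,\int\ell\,1\{\ell\le b\}\,dQ\Bigr\}\quad\text{satisfies}\quad\|1-\hat f\|\le\delta^2 .
\]
Let $h_j=\hat f/(f_{j-1}+\delta)$ if $v_jb\le\delta$, and $h_j=0$ for the finitely many other $j$. By \eqref{eq:gain}, Lemma~\ref{lem:comp} applies with $i=0$, $\eps=\delta$ and $B=\max_ja_j/\delta$. As $\xi$ is arbitrary, almost surely
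\[
\limsup_n\frac1{t_n}\sum_{j\le n}a_j\int\frac{d\mu}{f_{j-1}+\delta}\le\frac1{1-\delta}+\delta\le1+3\delta .
\]
The function $g_j=(f_j+\delta)/(1+\delta)$ has $\|g_j\|\le1$. By Cauchy--Schwarz,
\[
\frac{\|f_j-1\|^2}{(1+\delta)^2}=\|g_j-1\|^2\le\int\frac{(g_j-1)^2}{g_j}\,d\mu\le\int\frac{d\mu}{g_j}-1 .
\]
Hence $\limsup_nt_n^{-1}\sum_{j\le n}a_j\|f_{j-1}-1\|^2=O(\delta)$. Let $\delta\to0$ along a sequence, and use Cauchy--Schwarz and $a_j\sim w_j$. The claim about $\bar m_n$ follows by convexity. \qed

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{A:a}

Let $T$ range over the powers of 2. All bounds below are for sufficiently large $T$. Put
\[
\delta=T^{-c/8},\qquad\kappa=\frac3{\log(1/\delta)},\qquad W=\{j:T/2\le t_j\le5T\}.
\]
Let $j^*$ maximize $w_j$ over $W$, and write $\bar w,\bar v,r$ for $w_{j^*},v_{j^*},r_{j^*}$. Then $S_{j^*}\asymp T$ and $\bar v\le2\bar w$. The function $\bar ws^2/(1+\bar ws)$ is convex in $s$ and lies below $s\min(1,\bar ws)$. Since $\int s\,dP_0=1$, Jensen's inequality gives
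\begin{equation}\label{eq:rlow}
r(\cdot,P_0)\ge\bar w/2 .
\end{equation}
Condition~\ref{c:sup} therefore yields
\[
\sup_{Q\in\PP}\int\min\{1,r(\cdot,Q)\}\,d\mu\le\delta^7,\qquad\bar v\le\delta^7 .
\]

We work with the regularized loss
\[
\Delta_n=-\int\log g_n\,d\mu,\qquad g_n=\frac{f_n+\delta}{1+\delta},\qquad\Delta(t)=\Delta_{n(t)} .
\]
From $\|g_n\|\le1$ and \eqref{eq:prod},
\begin{equation}\label{eq:Delta}
0\le\int(g_n-1-\log g_n)\,d\mu\le\Delta_n\le\log(2/\delta),\qquad\Delta_n\le\Delta_i+t_n-t_i\quad(i\le n).
\end{equation}
On $\{g_n\le\sqrt\delta\}$ we have $g_n-1-\log g_n\ge1/\kappa$. Off this set, $\delta/(f_n+\delta)\le\sqrt\delta$. Hence
\begin{equation}\label{eq:self}
\int\frac\delta{f_n+\delta}\,d\mu\le\sqrt\delta+\kappa\Delta_n .
\end{equation}

\emph{Step 1: truncation.} For $Q\in\PP$, let $\hat f_Q=\min\{1/\delta,\int\ell\,1\{\bar v\ell\le\delta\}\,dQ\}$. We claim that
\begin{equation}\label{eq:trunc}
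\int\log\frac{f_Q+\delta}{\hat f_Q+\delta}\,d\mu\le\sqrt\delta .
\end{equation}
By Markov's inequality, the set
\[
D=\{f_Q>1/\delta\}\cup\{f_0>1/\delta\}\cup\{r(\cdot,Q)>\delta^5/2\}
\]
has $\mu(D)\le3\delta$. Off $D$, the inequality $\bar v\ell>\delta$ implies $\bar ws>\delta^2/2$, so
\[
f_Q-\hat f_Q=f_0\int s\,1\{\bar v\ell>\delta\}\,dQ\le2\delta^{-3}r(\cdot,Q)\le\delta^2 .
\]
Thus $D^c$ contributes at most $\delta$ to \eqref{eq:trunc}. By Jensen's inequality, $D$ contributes at most
\[
\int_D\log(1+f_Q/\delta)\,d\mu\le\mu(D)\log\Bigl\{1+\frac1{\delta\mu(D)}\Bigr\}\le3\delta\log(1+\delta^{-2}).
\]
This proves \eqref{eq:trunc}.

\emph{Step 2: comparison with earlier iterates.} Apply Lemma~\ref{lem:comp} with $Q=P_i$, $M=1$, $\eps=\xi=\delta$, $B=\delta^5$ and
\[
h_j=\frac{\hat f_{P_i}}{f_{j-1}+\delta}\,1\{j\in W\},
\]
which is admissible by \eqref{eq:gain}. Do this for $i=0$ and for every $i=n(y')$ with $y'\in\delta\mathbb Z\cap[T,4T]$. The total failure probability is $O(T/\delta)\exp(-\delta^{-3})$, which is summable over $T$. So almost surely all these inequalities hold for all large $T$. From now on we fix an outcome for which this and Theorem~\ref{thm:avg} hold.

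For $j\in W$, the inequality $z\ge1+\log z$, together with \eqref{eq:self} and \eqref{eq:trunc}, gives
\[
\int h_j\,d\mu=\int\frac{\hat f_{P_i}+\delta}{f_{j-1}+\delta}\,d\mu-\int\frac\delta{f_{j-1}+\delta}\,d\mu\ge1+(1-\kappa)\Delta_{j-1}-\Delta_i-2\sqrt\delta .
\]
Consequently, for $i=n(y')$ and $n\in W$ with $n>i$,
\[
(1-\kappa)\int_{t_i}^{t_n}\Delta(t)\,dt\le(t_n-t_i)(\Delta_i+3\sqrt\delta)+2\delta .
\]
Now let $T\le y<z\le4T$ with $z-y\ge\delta^{1/4}$. Take $y'$ to be the first grid point at or after $y$, and take $n=n(z)+1$. Then $|t_i-y|\le\delta$ and $|t_n-z|\le\delta$, and $\Delta_i\le\Delta(y)+2\delta$ by \eqref{eq:Delta}. Moving the endpoints to $y$ and $z$ costs $O(\delta\log(1/\delta))$, again by \eqref{eq:Delta}. Therefore
\begin{equation}\label{eq:suffix}
\frac{1-\kappa}{z-y}\int_y^z\Delta(t)\,dt\le\Delta(y)+4\sqrt\delta .
\end{equation}

\emph{Step 3: the long average is small.} Let $R_n=\int\hat f_{P_0}/(f_n+\delta)\,d\mu$. The case $i=0$ of Step~2 gives $\int_T^{4T}R_{n(t)}\,dt\le6T$. Let $E_n=\{f_n<1/2\}$, so that $\mu(E_n)\le2\|f_n-1\|$. Off $E_n$ we have $\log(1/f_n)\le2|f_n-1|$. On $E_n$ we use $\log(1+z)\le\sqrt z$ to write
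\[
\log\frac1{f_n+\delta}\le\Bigl(\frac{\hat f_{P_0}}{f_n+\delta}\Bigr)^{1/2}+\log\frac{f_0+\delta}{\hat f_{P_0}+\delta}+|\log f_0| .
\]
It follows that
\[
\Delta_n\le2\sqrt\delta+2\|f_n-1\|+\{\mu(E_n)R_n\}^{1/2}+\int_{E_n}|\log f_0|\,d\mu .
\]
By Theorem~\ref{thm:avg}, the averages of $\|f_{n(t)}-1\|$ and $\mu(E_{n(t)})$ over $[T,4T]$ tend to zero. The third term is then handled by Cauchy--Schwarz. The fourth is at most $L\mu(E_n)+\int(|\log f_0|-L)_+\,d\mu$ for every $L$, and $\log f_0$ is integrable by Lemma~\ref{lem:target}. Hence
\begin{equation}\label{eq:long}
\frac1T\int_T^{4T}\Delta(t)\,dt\to0 .
\end{equation}

\emph{Step 4: from long averages to short ones.} Fix $z\in[2T,4T]$ and put $A(q)=q^{-1}\int_{z-q}^z\Delta(t)\,dt$ for $\delta^{1/4}\le q\le T$. This function is absolutely continuous. By \eqref{eq:suffix}, for almost every $q$,
\[
qA'(q)=\Delta(z-q)-A(q)\ge-\kappa A(q)-4\sqrt\delta .
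\]
So $q^\kappa\{A(q)+4\sqrt\delta/\kappa\}$ is non-decreasing, and
\[
A(\delta^{1/4})\le(T\delta^{-1/4})^\kappa\{A(T)+4\sqrt\delta/\kappa\}=e^{24/c+3/4}\{A(T)+4\sqrt\delta/\kappa\}.
\]
By \eqref{eq:long}, the right side tends to zero uniformly in $z$. By \eqref{eq:Delta}, $\Delta(z)\le A(\delta^{1/4})+\delta^{1/4}+\delta$. Thus
\begin{equation}\label{eq:Dzero}
\max\{\Delta_n:2T\le t_n\le4T\}\to0 .
\end{equation}
These ranges cover all large $n$. Since $g-1-\log g\ge(\sqrt g-1)^2$, \eqref{eq:Delta} shows that $f_n\to1$ in $\mu$-probability. Finally, $\|f_n\|\le1$ gives $\|f_n-1\|\le2\int(1-f_n)_+\,d\mu\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{A:b}

Keep the notation above, let $2T\le t_n\le4T$, and put $F_n=\{f_n<\delta\}$. By \eqref{eq:self} and \eqref{eq:Dzero},
\[
\mu(F_n)\le2(\sqrt\delta+\kappa\Delta_n)=o(1/\log T).
\]
By Lemma~\ref{lem:target}, the excess divergence of $m_n$ is
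\[
0\le\int\log(1/f_n)\,d\mu\le\Delta_n+\int\log(1+\delta/f_n)\,d\mu .
\]
Off $F_n$, the last integrand is at most $2\delta/(f_n+\delta)$, whose integral tends to zero. On $F_n$, it is at most $\log(1/f_n)\le|\log f_0|+\log^+(f_0/f_n)$. So it suffices to prove that $\int_{F_n}\log^+(f_0/f_n)\,d\mu\to0$.

Put $\rho=T^{-2}+2r(\cdot,P_0)$. Condition~\ref{c:ui} and \eqref{eq:rlow} give
\[
\omega_n:=T\int_{F_n}\rho\,d\mu\to0,\qquad\bar v=O(1/T).
\]
Let $Z_j=1\{\rho\le1/2\}\log^+(\rho f_0/f_j)$. By \eqref{eq:prod}, $\log^+(f_0/f_n)\le4T$. Splitting according to whether $\rho>1/2$, we get
\[
\int_{F_n}\log^+(f_0/f_n)\,d\mu\le8\omega_n+2\mu(F_n)\log T+\int_{F_n}Z_n\,d\mu .
\]
Only the last term remains to be bounded.

Fix $x$ with $\rho(x)\le1/2$. Under the probability measure $\Pi(du)=s(x,u)P_0(du)$, the mean of $\min(1,\bar vs)$ is at most $\rho$. Hence $\Pi(\bar vs\le2\rho)\ge1/2$. The function $z\mapsto z^{-1}\log(1+zf_0/f_{j-1})$ is decreasing, so for $j\in W$,
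\[
G_j(x,P_0)=v_j\int\frac{\log(1+v_jsf_0/f_{j-1})}{v_js}\,d\Pi\ge a_j\,\frac{\log(1+2\rho f_0/f_{j-1})}{4\rho}\ge\frac{a_jZ_{j-1}}{4\rho}.
\]
Apply Lemma~\ref{lem:comp} with $i=0$, $Q=P_0$, $\eps=1/2$, $\xi=T$, $B=\bar vT^{3/2}=O(\sqrt T)$ and
\[
h_j=\tfrac14\min\{Z_{j-1}/\rho,\,T^{3/2}\}\,1\{j\in W\}.
\]
The failure probabilities are summable. So almost surely, for all large $T$,
\[
\int\!\!\int_T^{4T}\min\{Z_{n(t)}/\rho,\,T^{3/2}\}\,dt\,d\mu\le48T .
\]
Suppose $Z_n(x)\ge1$. The interval $[t_n-Z_n(x)/4,\,t_n]$ lies in $[T,4T]$, and on it \eqref{eq:prod} gives $Z_{n(t)}(x)\ge\frac34Z_n(x)-\delta\ge\frac12Z_n(x)$. Therefore
\[
\int_{\{Z_n\ge1\}}\min\{Z_n^2/\rho,\,Z_nT^{3/2}\}\,d\mu\le384\,T .
\]
Split according to which term attains the minimum, and use Cauchy--Schwarz on the first part. This gives
\[
\int_{F_n}Z_n\,d\mu\le\mu(F_n)+(384\,\omega_n)^{1/2}+384\,T^{-1/2}\to0,
\]
which completes the proof. \qed

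\subsection{Proof of Theorem~\ref{thm:sharp}}\label{A:sharp}

Let $\XX=\UU$ be the disjoint union of $\{0\}$ and finite blocks $B_1,B_2,\ldots$, with counting measure and $k(x\mid u)=1\{x=u\}$. For integers $n_i$ to be chosen, put
\[
\eta_i=i/S_{n_i},\qquad|B_i|=N_i=\lceil2^{i+1}\eta_in_i\rceil,\qquad z_i=2^{i+1}N_i .
\]
For fixed $i$ and $n_i\to\infty$, we have $z_i\asymp n_i/S_{n_i}\to\infty$ and $\psi_\gamma(z_i)=O(S_{n_i})$. Hence $\eta_i\psi(z_i)\to0$. Choose $n_1<n_2<\cdots$ so that both $\eta_i$ and $\eta_i\psi(z_i)$ are at most $2^{-i-1}$.

Let $P_0$ and $P^\star$ spread masses $2^{-i-1}$ and $\eta_i$, respectively, uniformly over $B_i$, and put their remaining mass at 0. Then $P^\star\le2P_0$. For $u\in B_i$ we have $\int s\,\psi(s)\,d\mu=2^{i+1}\eta_i\psi(z_i)\le1$, and for $u=0$ the integral is at most $2\psi(2)$. With $\bar s=1/m_0$, we have $\int\psi(\bar s)\,d\mu\le\psi(2)+\sum_i\eta_i\psi(z_i)<\infty$. So both bounds in \eqref{eq:moment} hold.

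Let $D_i$ be the set of points of $B_i$ not seen among $X_1,\ldots,X_{n_i}$. By Markov's inequality, $|D_i|\ge N_i/2$ with probability at least $1-2^{-i}$. By Borel--Cantelli, this holds almost surely for all large $i$. By \eqref{eq:pr}, $P_{n_i}(D_i)\le e^{-S_{n_i}}$. Coarsening to the partition $\{D_i,D_i^c\}$ gives
\[
K(m^\star,m_{n_i})\ge\mu(D_i)\log\frac1{P_{n_i}(D_i)}-\log2\ge\frac i2-\log2,
\]
which tends to infinity. \qed

\subsection{Proof of Theorem~\ref{thm:fail}}\label{A:fail}

The idea is to add a rare block of observations, divided so finely that the true components cannot learn it for a long time. Meanwhile PR moves along a chain of other components. Each fits the rare block twice as well as its predecessor and fits everything else slightly worse. The last one puts almost all its mass on $\partial$. We repeat this with ever rarer blocks.

\emph{The model.} Let $\XX$ be the disjoint union of $\{\partial\}$ and finite blocks $B_0,B_1,\ldots$, with $|B_i|=N_i$ and $N_0=1$. Let $\mu_0$ be the point mass on $B_0$, and let
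\[
\mu_i=(1-\eta_i)\mu_{i-1}+\eta_i\,{\sf Unif}(B_i),
\]
where $\eta_i\in(0,1/2]$ is summable. Let $\mu=\lim\mu_i$, with mass function $m^\star$. Then $\mu_i$ is $\mu$ conditioned on $B_0\cup\cdots\cup B_i$.

Let $\UU$ be the disjoint union of the compact spaces $\UU_1=\prod_{i\ge0}B_i$ and $\UU_2=\prod_{i\ge0}[0,1]$. For $x\in B_i$, put $k(x\mid u)=\ell(x,u)m^\star(x)$, where
\[
\ell(x,u)=N_i\,1\{x=u_i\}\quad(u\in\UU_1),\qquad\ell(x,u)=u_i\quad(u\in\UU_2).
\]
Any remaining mass of $k(\cdot\mid u)$ goes to $\partial$. This kernel is bounded and continuous in $u$. The uniform product measure $P^\star$ on $\UU_1$ has $m_{P^\star}=m^\star$.

We take $P_0\propto P^\star+\sum_{i\ge1}\nu_i$. Here $\nu_i$ is a finitely supported measure on $\{u\in\UU_2:u_j=0\text{ for }j>i\}$, and the total masses satisfy $\sum_i|\nu_i|\le1$. Thus $P^\star\le2P_0$.

Call PR with data from $\mu_i$ and initial guess proportional to $P^\star+\nu_1+\cdots+\nu_i$ the \emph{$i$th system}. The update uses the kernel only through $\ell$, so the evolution of this system involves only $(\eta_j,N_j,\nu_j)$ with $j\le i$.

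\begin{claim}
Given the parameters with index below $i$, we can choose $\eta_i,\nu_i,N_i$ and $n_i\ge i$, with $\eta_i+|\nu_i|$ as small as we like, so that in the $i$th system the event
\[
P_{n_i}\{u\in\UU_2:\sup\nolimits_ju_j\le1/i\}>1-1/i
\]
has probability greater than $1-2^{-i}$.
\end{claim}

The claim implies the theorem. There are finitely many data sequences of length $n_i$ in $B_0\cup\cdots\cup B_i$. For each of them, $P_{n_i}$ depends continuously on the initial guess in total variation, because $\ell$ is bounded on these blocks. So the event has probability at least $1-2^{1-i}$ in the full model, provided that $\sum_{j>i}(\eta_j+|\nu_j|)$ is small enough. This can be arranged inductively for all $i$. By Borel--Cantelli, almost surely $m_{n_i}(\partial)\ge(1-1/i)^2$ for all large $i$.

We now prove the claim. Fix a small $\eta=\eta_i$ and some $\eps<2^{-i-2}$. Write $A=B_0\cup\cdots\cup B_{i-1}$ and $B=B_i$. Put $\alpha=1+\eta/4$, choose $J\ge1$ with $\alpha^{-J}\le1/i$, and put $\beta=2^{-J}/i$. The atoms $e_0,\ldots,e_J$ of $\nu_i$ are defined by
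\[
\ell(\cdot,e_j)=\alpha^{-j}\ \text{ on }A,\qquad\ell(\cdot,e_j)=2^j\beta\ \text{ on }B .
\]
It suffices to make $P_{n_i}(e_J)>1-1/i$ with probability at least $1-4\eps$.

\emph{Step 1: reduction to finitely many classes.} The \emph{old classes} are the atoms of $\nu_1,\ldots,\nu_{i-1}$ and the cylinders of $\UU_1$ that fix $u_0,\ldots,u_{i-1}$. The \emph{new classes} are $e_0,\ldots,e_J$. On $A$, the function $\ell(\cdot,u)$ depends only on the class of $u$, and its $\mu_{i-1}$-integral is at most 1. On $B$, it is zero for the old atoms.

Suppose no point of $B$ has been observed twice by time $n$. By \eqref{eq:prod}, at an unobserved $x\in B$, the $P_n$-average of $\ell(x,\cdot)$ over any cylinder is
\[
\theta_n=\Bigl\{1+\sum_{j\le n:\,X_j\in B}\frac{v_j}{f_{j-1}(X_j)}\Bigr\}^{-1}.
\]
Define the \emph{reduced process} by collapsing $B$ to one point and giving each cylinder likelihood $\theta_n$ there at step $n+1$. Writing $\ell_n(x,C)$ for the likelihood of class $C$, its update is
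\[
P_{n+1}(C)=P_n(C)\Bigl\{1-w_{n+1}+w_{n+1}\frac{\ell_n(X_{n+1},C)}{f_n(X_{n+1})}\Bigr\},\qquad f_n=\sum_C\ell_n(\cdot,C)P_n(C).
\]
This process does not depend on $N_i$, and it agrees with the $i$th system until the first repeat in $B$. We choose $N_i$ last, so large that a repeat by time $n_i$ has probability below $\eps$. It is therefore enough to study the reduced process.

In that process $f_n\le1$ on $B$. So, whatever the initial masses,
\[
\theta_n\le\Bigl(1+\sum_{j\le n}v_j1\{X_j\in B\}\Bigr)^{-1}\to0\quad\text{almost surely}.
\]
By Egorov's theorem, there is a deterministic $\bar\theta_n\downarrow0$ such that, with probability at least $1-\eps$, $\theta_n\le\bar\theta_n$ for all $n$.

\emph{Step 2: reaching $e_0$.} Give $e_0$ a small positive $\nu_i$-mass, and for now give $e_1,\ldots,e_J$ none. The proof of Lemma~\ref{lem:comp} applies unchanged to the reduced process with $Q$ the point mass at $e_0$. Take $h_j=\ell(\cdot,e_0)/(f_{j-1}+\delta)$ whenever $v_j\le\delta$, and $h_j=0$ otherwise. We obtain $\liminf_j\int h_j\,d\mu_i\le1/(1-\delta)$ almost surely. On the other hand, Jensen's inequality on $A$ gives, for large $j$,
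\[
\int h_j\,d\mu_i\ge\frac{1-\eta}{1+\delta}+\frac{\eta\beta}{\beta P_{j-1}(e_0)+\theta_{j-1}+\delta}.
\]
Letting $\delta\to0$ shows that $\limsup_nP_n(e_0)=1$ almost surely.

\emph{Step 3: the intended path.} Let $\lambda_n(C)=\int\ell_n(\cdot,C)/f_n\,d\mu_i-1$ be the growth rate of $C$. Let $\Lambda_j(C)$ be its value when $P_n(e_j)=1$ and $\theta_n=0$. Old classes have $\Lambda_0(C)\le-\eta$, and
\[
\Lambda_j(e_l)=(1-\eta)\alpha^{j-l}+\eta\,2^{l-j}-1 .
\]
This expression is convex in $l-j$. It is zero for $l=j$, at least $3\eta/4$ for $l=j+1$, and at most $-\eta/4$ for $l=j-1$. In particular it is positive for all $l>j$.

Given $0=\sigma_0<\sigma_1<\cdots<\sigma_{J+1}$, let $\bar y_C$ be the continuous function with slope $\Lambda_j(C)$ on $(\sigma_j,\sigma_{j+1})$. Normalize it by $\bar y_{e_l}(\sigma_l)=0$, and by $\bar y_C(0)=0$ for old $C$. Then $\bar y_{e_l}$ is negative before $\sigma_l$, zero on $[\sigma_l,\sigma_{l+1}]$, and, if $l<J$, negative on $(\sigma_{l+1},\sigma_{l+2}]$. For old $C$, $\bar y_C$ is negative on $(0,\sigma_1]$.

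Choose each successive interval so short that the functions which have already dropped from zero stay negative throughout it. Then $\bar y_{e_l}<0$ outside $[\sigma_l,\sigma_{l+1}]$, and $\bar y_C<0$ on $(0,\sigma_{J+1}]$ for old $C$. For a large parameter $T$, set
\[
\nu_i(e_l)=\exp\{T\bar y_{e_l}(0)\}\quad(1\le l\le J),\qquad n_i=n(\sigma_{J+1}T).
\]
These masses tend to zero as $T\to\infty$.

\emph{Step 4: controlling the noise.} Choose $\zeta\in(0,1/8)$ so small that
\begin{equation}\label{eq:zeta}
P_n(e_0)\ge1-4\zeta\ \text{ and }\ \theta_n\le\zeta\quad\Longrightarrow\quad\lambda_n(C)\le-\eta/2\ \text{ for all old }C .
\end{equation}
Take a large $n_*$ with $\bar\theta_{n_*}\le\zeta$. Let $\tau_0$ be the first $n\ge n_*$ at which the process of Step~2 has $P_n(e_0)>1-\zeta$. This is an almost surely finite stopping time.

Now consider the process that includes $e_1,\ldots,e_J$, run on the same data. Let $\tau$ be the first $n\ge\tau_0$ at which its old classes have total mass above $1/2$. For $\tau_0\le n<\tau$ we have $f_n\ge\frac12\min(\alpha^{-J},\beta)$, so $\ell_n/f_n$ and $\lambda_n$ are bounded uniformly in $T$ and $n_*$. The increment $\log P_{n+1}(C)-\log P_n(C)$ is then the sum of $a_{n+1}\lambda_n(C)$, a martingale difference of size $O(w_{n+1})$, and a remainder $O(w_{n+1}^2)$.

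Since $\sum w_n^2<\infty$, Doob's inequality lets us choose $n_*$, independently of $T$, so that with probability at least $1-\eps$,
\begin{equation}\label{eq:track}
\Bigl|\log\frac{P_n(C)}{P_{\tau_0}(C)}-\int_{t_{\tau_0}}^{t_n}\lambda_{n(t)}(C)\,dt\Bigr|\le1\qquad\text{for all $C$ and }\tau_0\le n\le\tau .
\end{equation}
Next choose $n^*$ so that $\tau_0\le n^*$ with probability at least $1-\eps$. Let $\Omega_T$ be the event that \eqref{eq:track} holds, $\tau_0\le n^*$, and $\theta_n\le\bar\theta_n$ for all $n$. It has probability at least $1-3\eps$. By continuity over the bounded horizon $n^*$, for large $T$ we have, uniformly on $\Omega_T$,
\[
P_{\tau_0}(e_0)>1-\zeta,\qquad\log P_{\tau_0}(C)=T\bar y_C(0)+O(1)\quad\text{for all }C .
\]

\emph{Step 5: following the path.} We show that $P_{n_i}(e_J)\to1$ uniformly on $\Omega_T$ as $T\to\infty$. It suffices to take any sequence $T\to\infty$ with outcomes in $\Omega_T$, and to prove this along a subsequence.

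Put $y_C^T(\sigma)=T^{-1}\log P_n(C)$, where $n$ is $n(\sigma T)$ clipped to $[\tau_0,\tau]$. By \eqref{eq:track}, these functions are within $O(1/T)$ of uniformly Lipschitz ones. Along a subsequence, they converge uniformly on $[0,\sigma_{J+1}]$ to Lipschitz functions $y_C$, and $\min(t_\tau/T,\sigma_{J+1})$ converges to some $\sigma^*$. We have $y_C(0)=\bar y_C(0)$. Also $\max_Cy_C\equiv0$, because the masses sum to one.

There is a $\sigma'\in(0,\sigma_1)$ such that, for large $T$, the total mass of $e_1,\ldots,e_J$ is at most $\zeta$ for $\tau_0\le n\le\min\{\tau,n(\sigma'T)\}$. In this range, induction on $n$ using \eqref{eq:zeta} and \eqref{eq:track} bounds the total old mass by $e\zeta\exp\{-\eta(t_n-t_{\tau_0})/2\}<1/2$. Hence $\sigma^*\ge\sigma'$, and $y_C<0$ on $(0,\sigma')$ for all $C\ne e_0$.

On any open subinterval of $(0,\sigma^*)$, \eqref{eq:track} and $\theta_n\le\bar\theta_n$ give two rules.
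\begin{itemize}
\item[(R1)] If $y_C<0$ for all $C\ne e_j$, then $y_C'=\Lambda_j(C)$ for every $C$. This is because the mass of $e_j$ tends to one locally uniformly.
\item[(R2)] If $y_C<0$ for all $C\notin\{e_j,e_{j+1}\}$, then $(y_{e_{j+1}}-y_{e_j})'\ge\eta/4$ almost everywhere. Indeed, any mixture of $e_j$ and $e_{j+1}$ has $f\ge\alpha^{-j-1}$ on $A$ and $f\le2^{j+1}\beta$ on $B$. At such a mixture, the growth rate of $e_{j+1}$ exceeds that of $e_j$ by at least $-(\alpha-1)+\eta/2=\eta/4$.
\end{itemize}

These rules force $y=\bar y$ on $[0,\sigma^*]$. To see this, suppose that $y=\bar y$ up to $\sigma_j$, and that only $y_{e_j}$ vanishes immediately afterwards. We have just shown this for $j=0$. By (R1), the equality persists until another coordinate reaches zero, so it holds up to $\min(\sigma_{j+1},\sigma^*)$. If $\sigma_{j+1}<\sigma^*$, then exactly $y_{e_j}$ and $y_{e_{j+1}}$ vanish at $\sigma_{j+1}$. By (R2) and $\max_Cy_C=0$, only $y_{e_{j+1}}$ vanishes immediately afterwards. This completes the induction.

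In particular, $y_C(\sigma^*)<0$ for every old $C$. The old classes have mass above $1/2$ at time $\tau$, so $t_\tau\le\sigma_{J+1}T$ can occur only finitely often along the subsequence. Thus $\sigma^*=\sigma_{J+1}$. At that time $y_C<0$ for all $C\ne e_J$, so $P_{n_i}(e_J)\to1$.

Fixing $T$ large, and then $N_i$ as in Step~1, proves the claim and the theorem. \qed

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\small
\item Dixit, V. and Martin, R. (2021). Revisiting consistency of a recursive estimator of mixing distributions. arXiv:2110.02465. Journal version: \emph{Electron. J. Statist.} 17 (2023), 1007--1042. Statements quoted here follow the arXiv version.
\item Fan, Z., Guan, L., Shen, Y. and Wu, Y. (2023). Gradient flows for empirical Bayes in high-dimensional linear models. arXiv:2312.12708.
\item Favaro, S. and Fortini, S. (2026). Merging of Bayes and quasi-Bayes empirical Bayes procedures for Poisson compound decisions. arXiv:2607.02340.
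\item Ghosh, J. K. and Tokdar, S. T. (2006). Convergence and consistency of Newton's algorithm for estimating mixing distribution. In \emph{Frontiers in Statistics}, 429--443. Imperial College Press.
\item Kardaras, C. (2010). Num\'eraire-invariant preferences in financial modeling. \emph{Ann. Appl. Probab.} 20, 1697--1728.
\item Larsson, M., Ramdas, A. and Ruf, J. (2024). The numeraire e-variable and reverse information projection. arXiv:2402.18810.
\item Li, J. Q. (1999). \emph{Estimation of Mixture Models}. PhD thesis, Yale University.
\item Martin, R. and Ghosh, J. K. (2008). Stochastic approximation and Newton's estimate of a mixing distribution. \emph{Statist. Sci.} 23, 365--382.
\item Martin, R. and Tokdar, S. T. (2009). Asymptotic properties of predictive recursion: robustness and rate of convergence. \emph{Electron. J. Statist.} 3, 1455--1472.
\item Newton, M. A. (2002). On a nonparametric recursive estimator of the mixing distribution. \emph{Sankhy\=a Ser. A} 64, 306--322.
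\item Newton, M. A., Quintana, F. A. and Zhang, Y. (1998). Nonparametric Bayes methods using predictive updating. In \emph{Practical Nonparametric and Semiparametric Bayesian Statistics}, 45--61. Springer.
\item Orseau, L., Lattimore, T. and Legg, S. (2017). Soft-Bayes: Prod for mixtures of experts with log-loss. In \emph{Algorithmic Learning Theory}. arXiv:1901.02230.
\item Shamir, O. and Zhang, T. (2013). Stochastic gradient descent for non-smooth optimization: convergence results and optimal averaging schemes. In \emph{International Conference on Machine Learning}.
\item Tokdar, S. T., Martin, R. and Ghosh, J. K. (2009). Consistency of a recursive estimate of mixing distributions. \emph{Ann. Statist.} 37, 2502--2522.
\item Williamson, R. E. (1956). Multiply monotone functions and their Laplace transforms. \emph{Duke Math. J.} 23, 189--207.
\end{list}

\end{document}
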